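# Hypersurface sections of quadrics and Hermitian varieties over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximum number of rational points on a degree $d$ hypersurface section of a smooth quadric in $\mathbb P^n$ over $\mathbb F_q$, for all $n\ge5$, $d$ and $q$. It is attained by $d$ hyperplanes in a pencil, with exactly one exception: the Klein quadric with $d=\sqrt q+1$. The same method proves the Edoukou–Ling–Xing conjecture on the largest sections of Hermitian varieties.

## 1. Results

Let $X=V(\Phi)\subset\mathbb P^n$ be a hypersurface over a finite field $K$. For a form $F$ over $K$, let $\operatorname{wt}F$ be the number of points of $X(K)$ at which $F\neq0$. Put
$$w_d(X)=\min\{\operatorname{wt}F:\ \deg F=d,\ \Phi\nmid F\}.$$
The largest degree $d$ section of $X$ then has $|X(K)|-w_d(X)$ rational points. When positive, $w_d(X)$ is the minimum distance of the functional code $C_d(X)$.

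For smooth quadrics over $\mathbb F_q$, the problem of finding $w_d$ goes back to Aubry [1]; see also the survey [15]. Trivially $w_d=0$ for $d>q$. The known cases are:

- $d=1$ (Wolfmann [20]);
- $d=2$ (Edoukou [6] for $n=4$; Edoukou, Hallez, Rodier and Storme [7] for larger $n$);
- $n=3$ (Couvreur and Duursma [4]).

For $3\le d\le q$ and $n\ge4$ I know only of general estimates, such as Lachaud's [14].

**Theorem 1.** *Let $X\subset\mathbb P^n$ be a smooth quadric over $\mathbb F_q$, with $n\ge5$ and $2\le d\le q$. Then $w_d(X)=(q+1-d)q^{n-2}-D$, where*
$$D=\begin{cases}(q+1-d)\,q^{m-2}& X\text{ hyperbolic},\ n=2m-1,\\ \min\{d,\ q+1-d\}\,q^{m-1}& X\text{ parabolic},\ n=2m,\\ \min\{q+d-1,\ q(q+1-d)\}\,q^{m-1}& X\text{ elliptic},\ n=2m+1,\end{cases}$$
*and the minimum is attained by $d$ hyperplanes in a pencil. There is one exception: if $X$ is hyperbolic, $n=5$ and $q=(d-1)^2$, then $D=(d-1)(q+1-d)q$, and the minimum is attained by a Hermitian hypersurface.*

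*The parabolic formula also holds for $n=4$ and $2\le d\le q/2+1$.*

The only case left open is $n=4$ with $q/2+1<d\le q$. There the formula can fail: on $x_0^2+\dots+x_4^2=0$ over $\mathbb F_3$, the form $x_0x_1x_2$ has weight $4$, while the formula gives $6$.

The next statement was conjectured by Edoukou, Ling and Xing [8] and is still listed as open in [17]. It was known for $n=3$ [3], for $d=2$ [2, 6, 11], and for $d=3$ with $q\ge7$ [5, 16].

**Theorem 2.** *Let $X\subset\mathbb P^n$ be a non-degenerate Hermitian variety over $\mathbb F_{q^2}$, with $n\ge3$ and $2\le d\le q$. Then*
$$w_d(X)=(q^2+1-d)q^{2n-3}-\begin{cases}(d-1)(q-1)q^{n-2}&n\text{ odd},\\(q+d-1)q^{n-2}&n\text{ even}.\end{cases}$$
*The minimum is attained exactly by the unions of $d$ distinct hyperplanes in a pencil whose axis meets $X$ in a non-degenerate Hermitian variety, the hyperplanes being tangent for $n$ odd and non-tangent for $n$ even.*

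**Method.** We start from the argument of Datta and Manna [5] for cubics and the Hermitian threefold. If $V(F)$ contains no generator of $X$, they double count points and generators. Otherwise they slice $X$ along a generator in $V(F)$ and bound each slice. Our new step is to measure the loss on each slice by a multiplicity and to bound the *sum* of these multiplicities.

## 2. Setup

We treat both theorems together. Put $(Q,r)=(q,1)$ for quadrics and $(Q,r)=(q^2,q)$ for Hermitian varieties. Let $K=\mathbb F_Q$ and $\pi_i=1+Q+\dots+Q^i$. Points and subspaces are $K$-rational unless stated otherwise. We use standard facts on polar spaces [12] and two bounds.

- **Serre's bound** [18]. A nonzero form of degree $1\le b\le Q$ on $\mathbb P^i$, $i\ge1$, is nonzero at no fewer than $(Q+1-b)Q^{i-1}$ points.
- **Footprint bound** [10]. A polynomial on $K^i$ whose leading monomial, in some monomial order, has exponents $\alpha_1,\dots,\alpha_i<Q$ is nonzero at no fewer than $\prod(Q-\alpha_j)$ points. In particular [13], a nonzero polynomial of degree at most $b<Q$ is nonzero at no fewer than $(Q-b)Q^{i-1}$ points.

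A *generator* is a maximal subspace of $X$. It has dimension $m-1\ge1$. Given a generator $G$, there are coordinates $(x,y,z)\in K^m\times K^m\times K^e$ in which $G=\{y=z=0\}$ and
$$\Phi=\sum x_iy_i+N(z)\qquad\text{or}\qquad\Phi=\sum(x_iy_i^q+x_i^qy_i)+N(z),$$
with $N$ anisotropic. Here $e=0,1,2$ for hyperbolic, parabolic and elliptic quadrics. For Hermitian varieties, $e=0$ if $n$ is odd and $e=1$ if $n$ is even.

Put $\ell_\eta(x)=\sum x_i\eta_i^r$. Any linear change of $y$, combined with the change of $x$ that preserves $\ell_y(x)$, preserves $\Phi$. We write $e_1,\dots,e_m$ for the standard basis of $K^m$.

Let $t=rQ^e$. For $e\ge1$ let $u=t/Q$, so that $u=1$ for parabolic quadrics and $u=q$ otherwise. Set
$$W=Q^{2-m}\operatorname{wt}F,\qquad W_0=(Q+1-d)\,t\,Q^{m-1}.$$
Apart from the exception, the formulas in both theorems say that $\min W=W_0-\Delta$, where
$$\Delta=\begin{cases}q+1-d& e=0,\ \text{quadric},\\(d-1)(Q-q)& e=0,\ \text{Hermitian},\\ Q\min\{u+d-1,\ u(Q+1-d)\}& e\ge1.\end{cases}$$

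Write $x'=(x_2,\dots,x_m)$, $y'=(y_2,\dots,y_m)$ and $\Phi=\Phi_1(x_1,y_1,z)+\Phi'(x',y')$. The variety $Y=V(\Phi_1)\subset\mathbb P^{e+1}$ has $t+1$ rational points. The only one with $y_1=0$ is $\infty=(1:0:0)$.

### 2.1 Examples

The form $\Phi'$ takes each nonzero value in $\mathbb F_q$ exactly $c=rQ^{m-2}(Q^{m-1}-1)$ times, and the value zero $c+Q^{m-1}$ times. Suppose that $F(x_1,y_1,z)$ defines $d$ distinct hyperplanes of a pencil in $\mathbb P^{e+1}$, which together miss $v$ points of $Y$. Then $\operatorname{wt}F=c(Q+1-d)Q^e+Q^{m-1}v$, that is,
$$W=W_0-t(Q+1-d)+Qv.$$

Let $\delta=1$ if $e=0$, and $\delta=u+1$ otherwise. The value $v=\max\{0,t+1-d\delta\}$ gives $W=W_0-\Delta$. It is clearly attainable for $e=0$. For $e\ge1$ use the following pencils.

- *Conic.* For $q$ odd, an internal point lies on $(q+1)/2$ secants. For $q$ even, a point off $Y$ other than the nucleus lies on $q/2$ secants and one tangent.
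- *Elliptic surface.* For $d<q$, use the $q-1$ secant planes through an external line. For $d=q$, use the $q$ secant planes through a tangent line.
- *Hermitian curve.* A point off $Y$ lies on $q^2-q\ge d$ secants.

It remains to prove the lower bounds. Fix $F$ of degree $d$ with $\Phi\nmid F$.

### 2.2 Fibres

Call a generator *dead* if $F$ vanishes identically on it, and *live* otherwise. We have $|X(K)|=\pi_{m-1}(1+tQ^{m-1})$, and all points lie on equally many generators. If every generator is live, double counting and Serre's bound give
$$W\ge(Q+1-d)(1+tQ^{m-1})>W_0.$$
So we assume from now on that $G$ is dead.

The map $(x,y,z)\mapsto y$ sends $X(K)\setminus G$ to $\mathbb P^{m-1}(K)$. Let $w(\eta)$ be $Q^{2-m}$ times the number of points over $\eta$ at which $F\ne0$. Then $W=\sum_\eta w(\eta)$.

To study one fibre, change coordinates so that $\eta=e_1$. Each $R\in Y(K)$ spans, with the $x'$-space, a generator $G_R$, and $G_\infty=G$. We call $R$ dead or live according as $G_R$ is, and let $L(\eta)$ be the number of live $R$. The fibre is the disjoint union of the $t$ affine spaces $G_R\setminus G$, $R\ne\infty$, each with coordinates $x'$. Expand
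$$F|_{y'=0}=\sum_\alpha x'^{\alpha}g_\alpha(x_1,y_1,z),\qquad \deg g_\alpha=d-|\alpha|.$$
Every $g_\alpha$ vanishes at every dead $R$, including $\infty$.

Call $\eta$ *null* if $\Phi_1$ divides all the $g_\alpha$. Otherwise let $g$ be a $g_\alpha$ of least degree not divisible by $\Phi_1$, and let $\mu=\mu(\eta)\ge1$ be its degree. On a live $G_R\setminus G$, the form $F$ is a nonzero polynomial in $x'$ of degree at most $d-\mu$. Hence
$$w(\eta)\ge(Q-d+\mu)\,L(\eta).\tag{1}$$

## 3. The case $e\ge1$

**Lemma 3.** *Over $\overline K$ there is a smooth irreducible curve $\Gamma\subset Y$ of degree $u+1$ containing $Y(K)$, such that every $K$-form of degree at most $q$ vanishing on $\Gamma$ is a multiple of $\Phi_1$.*

*Proof.* If $e=1$, take $\Gamma=Y$. If $e=2$, then, as in [4], $Y$ is geometrically $\mathbb P^1\times\mathbb P^1$ with Frobenius $(P,P')\mapsto(P'^q,P^q)$. Take $\Gamma=\{(P,P^q)\}$. A $K$-form vanishing on $\Gamma$ also vanishes on its conjugate. The two curves have total bidegree $(q+1,q+1)$, so a form of degree at most $q$ containing them vanishes on $Y$. ∎

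In this section $a=d-1$. Write
$$F=\sum y_iA_i(x)+\sum z_iC_i(x)+(\text{terms of degree}\ge2\text{ in }y,z).$$
Call the dead generator $G$ *tangential* if all $C_i=0$, and *transversal* otherwise. Tangential means that, at every geometric point of $G$, the differential of $F$ vanishes on $G^\perp=\{y=0\}$. The notion is therefore independent of coordinates. It is also unchanged by adding a multiple of $\Phi$ to $F$.

If $G_R$ is dead and tangential, the differential of each $g_\alpha$ vanishes on the tangent space of $Y$ at $R$. So $g_\alpha|_\Gamma$ has a multiple zero at $R$.

### 3.1 If all dead generators are tangential, then $W\ge W_0$

For quadrics, reduce $F$ modulo $\Phi$ so that $\deg_{z_1}F\le1$. For Hermitian varieties we already have $d<\deg\Phi$. In both cases $\Phi_1\mid g_\alpha$ only if $g_\alpha=0$. Let $b$ be the least $y$-degree of a monomial of $F$.

Suppose $b\ge1$. The null points are zeros of a nonzero form of degree $b$ in $y$, so at least $(Q+1-b)Q^{m-2}$ points are not null. For each of these, $g=y_1^bg'$ with $j=\deg g'\le d-b$. By Bézout's theorem on $\Gamma$, at most $j(u+1)/2\le ju$ points $R\ne\infty$ are dead. Thus (1) gives
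$$w(\eta)\ge(Q-d+b+j)\,u(Q-j)\ge(Q-d+b)\,t.$$
Since $(Q+1-b)(Q-d+b)\ge Q(Q+1-d)$, we get $W\ge W_0$.

Suppose $b=0$. Then no point is null. Put $j=\mu-1$. If $\mu=1$, then $g$ is a multiple of $y_1$, so only $\infty$ is dead. If $\mu\ge2$, at most $\mu(u+1)/2-1\le ju$ other points are dead. Hence every $\eta$ has
$$w(\eta)\ge(Q-a+j)\,u(Q-j)\ge(Q-a)t,$$
and again $W\ge W_0$.

### 3.2 A transversal generator

Now choose $G$ transversal, say with $C_1\ne0$. Let $\nu(\eta)$ be the multiplicity of $\ell_\eta$ as a factor of $C_1$. Then $\sum_\eta\nu(\eta)\le a$.

For $\eta=e_1$, some $g_\alpha$ contains the monomial $x_1^{\nu(\eta)}z_1$. No multiple of $\Phi_1$ contains such a monomial. So $\eta$ is not null, and $j(\eta):=\mu(\eta)-1\le\nu(\eta)$. This gives the key inequality
$$\sum_\eta j(\eta)\le a.$$

By Lemma 3, at most $(j+1)(u+1)$ of the $uQ+1$ points of $Y$ are dead. With $w_0=u(Q-1)(Q-a)$, inequality (1) yields
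$$w(\eta)\ge(Q-a+j)\bigl(u(Q-1)-j(u+1)\bigr)=w_0-j(Q+u)+j(a-j)(u+1).\tag{2}$$
Summing over $\eta$,
$$W\ge\pi_{m-1}w_0-a(Q+u)=W_0-Q(u+a).\tag{3}$$

To obtain $W\ge W_0-\Delta$ we also need
$$W\ge(\pi_{m-1}-1)w_0=W_0-Qu(Q-a).\tag{4}$$
This is clear if at most one $\eta$ has $j(\eta)>0$. Otherwise all $j(\eta)\le a-1$, so (2) gives $W\ge\pi_{m-1}w_0-a(Q-1)$. This proves (4) whenever $a\le u(Q-a)$. That covers $u=q$, and also $u=1$ with $d\le q/2+1$.

There remain parabolic quadrics with $m\ge3$ and two points $\eta_1\ne\eta_2$ with $\nu>0$. At least $q^2-a$ points $\eta$ off the line $\eta_1\eta_2$ have $\nu(\eta)=0$. For such a point, choose coordinates with $(\eta,\eta_1,\eta_2)=(e_1,e_2,e_3)$.

On this fibre $F$ is the polynomial $F(-N(z),x',e_1,z)$ in $(x',z)\in K^m$. Its part of highest $x'$-degree is $A_1(0,x')+zC_1(0,x')$, and $C_1(0,x')$ is a nonzero multiple of $x_2x_3$. Order monomials by $x'$-degree, then by $z$-degree, then lexicographically. The leading monomial is $zx'^\alpha$ with $|\alpha|=a$ and $\alpha_2,\alpha_3\ge1$. The footprint bound gives
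$$w(\eta)\ge(q-1)^2(q-a+1)/q=w_0+(q-1)(a-1)/q.$$
Therefore
$$W\ge(\pi_{m-1}-a)w_0+(q-1)(a-1)(q^2-a)/q\ge(\pi_{m-1}-1)w_0.$$
This proves all the claimed lower bounds for $e\ge1$.

## 4. The case $e=0$

Decompose $F$ by $y$-degree and discard the components divisible by $\Phi$. Let $f(x,y)$ be the lowest remaining component. It has degree $k\ge1$ in $y$ and degree $a=d-k$ in $x$. If $a=0$, then $F=f(y)$, and Serre's bound gives $W\ge W_0$. So assume $1\le a<q$.

Write $\pi=\pi_{m-2}$. We shall use the identity
$$(Q-a)(\pi_{m-1}-k\pi)=(Q+1-d)Q^{m-1}+(k-1)\bigl(1+(a-1)\pi\bigr).\tag{5}$$

Now let $\nu(\eta)$ be the multiplicity of $\ell_\eta$ in $f(x,\eta)$, with $\nu(\eta)=\infty$ if $f(x,\eta)=0$. Put $\rho(\eta)=\min\{\nu(\eta),r\}$.

Suppose $\nu_0=\nu(\eta_0)<r$. Let $f_0\neq0$ be the restriction of $f(x,\eta_0)/\ell_{\eta_0}^{\nu_0}$ to $\ell_{\eta_0}=0$. For a line $\Lambda=\langle\eta_0,\eta\rangle$, let $a_\Lambda$ be the multiplicity of the restriction of $\ell_\eta$ in $f_0$. The $\pi$ lines through $\eta_0$ give non-proportional factors, so $\sum_\Lambda a_\Lambda\le a-\nu_0$.

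**Lemma 4.** *Every line $\Lambda$ through $\eta_0$ satisfies $\sum_{\eta\in\Lambda\setminus\{\eta_0\}}\rho(\eta)\le rk+a_\Lambda$. Consequently $\sum_\eta\rho(\eta)\le rk\pi+a$.*

*Proof.* We use a Frobenius substitution in the spirit of Stöhr and Voloch [19]. Take $\eta_0=e_1$ and $\Lambda=\langle e_1,e_2\rangle$. Then $f(x,e_1)$ contains a monomial $x_1^{\nu_0}x_2^{a_\Lambda}\mathbf m$, where $\mathbf m$ involves only $x_3,\dots,x_m$. Let $\psi(x_1,x_2;y_1,y_2)$ be the coefficient of $\mathbf m$ in $f(x;y_1,y_2,0,\dots,0)$. Put
$$\Psi(x_1,x_2)=\psi(x_1,x_2;\,x_2^r,-x_1^r),$$
a binary form of degree $rk+\nu_0+a_\Lambda$.

For $\eta\in\Lambda$, the zero of $\ell_\eta$ is $\xi=(-\eta_2^r,\eta_1^r)$. At $\xi$, the vector $(x_2^r,-x_1^r)$ equals $\eta$ up to terms of order $r$. Since $\ell_\eta^{\rho(\eta)}$ divides $\psi(x;\eta)$, the form $\Psi$ vanishes at $\xi$ to order at least $\rho(\eta)$. For $\eta=\eta_0$ the order is exactly $\nu_0$, because $\nu_0<r$. So $\Psi\ne0$, and counting its zeros proves the first claim. Summing over $\Lambda$ proves the second. ∎

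**Hermitian varieties.** By Serre's bound some $\eta_0$ has $f(x,\eta_0)\ne0$. Then $\nu(\eta_0)\le a<q$, so Lemma 4 applies. Let $\beta$ be the number of points with $\nu=\infty$. The lemma gives $q\beta\le qk\pi+a$, hence $\beta\le k\pi$.

Suppose $\nu(\eta)<\infty$, and take $\eta=e_1$. All $g_\alpha$ are divisible by $y_1^k$, and one of them contains $x_1^{\nu(\eta)}y_1^k$. So $j(\eta):=\mu(\eta)-k$ lies between $0$ and $\nu(\eta)$, and $L(\eta)\ge q-j$. By (1),
$$w(\eta)\ge(Q-a+j)(q-j)=q(Q-a)-j(Q-q)+j(a-j).\tag{6}$$
Lemma 4 gives $\sum j(\eta)\le q(k\pi-\beta)+a$. Summing (6) and using (5), we obtain
$$W\ge W_0-a(Q-q)+q(k-1)\bigl(1+(a-1)\pi\bigr)+q(q-a)(k\pi-\beta)\ge W_0-\Delta.\tag{7}$$
This completes the proof of the formula in Theorem 2.

## 5. Hyperbolic quadrics

Here $r=1$, $\Phi=x\cdot y$ and $m\ge3$. Call $\eta$ *good* if $\nu(\eta)=0$, and *bad* otherwise.

Good points exist. Otherwise, for every alternating matrix $\omega$ over $\overline K$, the form $f(\omega y,y)$ of degree $d\le q$ would vanish at all rational points, hence identically. Every $x$ orthogonal to $y\ne0$ has the form $\omega y$. So $f$ would vanish on $X$, contrary to $\Phi\nmid f$.

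On a good fibre $F$ is a polynomial of degree $a$ with top-degree part $f_0$, so $w(\eta)\ge q-a$. By Lemma 4 at most $k\pi+a$ points are bad. Then (5) gives
$$W\ge(q-a)(\pi_{m-1}-k\pi-a)=W_0-\Delta+(a-1)\bigl((k-1)\pi-(q-a)\bigr).$$
This suffices unless $k=1$ and $a\ge2$, which we now assume. The target becomes $W_0-\Delta=(q-a)(q^{m-1}-1)$.

Let there be $\pi+s$ bad points, and so $q^{m-1}-s$ good ones. We are done if $s\le1$, so assume $2\le s\le a$. By Lemma 4, a line through a good point has at most $1+a_\Lambda\le a+1$ bad points. Likewise, a plane through a good point has at most $q+1+a$ bad points.

A *secant* will now mean a line with at least two bad points. Since $s>0$, every good point lies on a secant $\Lambda$, and then $a_\Lambda\ge1$. Call the good point *pure* if $a_\Lambda=a$, and *mixed* otherwise. A pure point lies on exactly one secant, which we call a *special* line.

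At a mixed point we can write $f_0=x_2^{a_\Lambda}f_1$ with $x_2\nmid f_1$ and $\deg f_1\ge1$. In the graded reverse lexicographic order with $x_2$ last, the leading monomial involves at least two variables. As in Geil's treatment of second weights [9], the footprint bound gives $w(\eta)\ge q-a+(a-1)/q$. If $T$ is the number of mixed points, then
$$W\ge(q-a)(q^{m-1}-s)+T(a-1)/q.\tag{8}$$

Let $\eta$ be pure, with special line $\Lambda$. Every other line through $\eta$ has at most one bad point. Hence $\Lambda$ has at least $s+1$ bad points, and every plane containing $\Lambda$ has at least $q+1+s$.

**The case $m\ge4$.** By (8) it suffices to show $T\ge q(q-a)$.

Any two special lines meet. Indeed, let $\Lambda$ be special and let $\eta'\notin\Lambda$ be pure. The plane $\langle\Lambda,\eta'\rangle$ has more than $q+1$ bad points, so it contains the unique secant through $\eta'$. The special lines are therefore coplanar or concurrent.

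If there are none, or if they are coplanar, there are at most $q^2$ pure points. Then $T\ge q^3-a-q^2\ge q(q-a)$.

Otherwise they all pass through a point $O$. Fix a special line $\Lambda$ and two bad points $P,P'\in\Lambda\setminus\{O\}$. Each plane $\Pi\supset\Lambda$ has a bad point $P''\notin\Lambda$. As $\Pi$ has at most $2q$ bad points, one of the secants $PP''$ and $P'P''$ has a good point, and hence at least $q-a$ good points. These lie off $\Lambda$. They are mixed, because that secant misses $O$. There are at least $q+1$ planes $\Pi$, so $T\ge(q+1)(q-a)$.

## 6. The Klein quadric

Now let $m=3$. By (8), always $W\ge(q-a)(q^2-a)$.

If $q=a^2$, this bound is attained by $F=\sum(x_i^ay_i+x_iy_i^a)$. On the fibre over $\eta$, this form is the trace to $\mathbb F_a$ of $\sum x_i\eta_i^a$. It vanishes on the fibre if $\eta\in\mathbb P^2(\mathbb F_a)$, and $w(\eta)=q-a$ at the other $q^2-a$ points. This gives the exceptional value in Theorem 1.

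By (8), it remains to show that the assumption
$$T<\frac{(s-1)q(q-a)}{a-1}\tag{9}$$
forces $q=a^2$. Under (9), the number $M=q^2-s-T$ of pure points satisfies
$$M>aq-s+\frac{(a-s)q(q-a)}{a-1}.\tag{10}$$

Write $f=A(x)\cdot y$. Call a line $\Lambda=\langle\eta,\eta'\rangle$ *flat* if
$$R_\Lambda=(x\cdot\eta)(A\cdot\eta')-(x\cdot\eta')(A\cdot\eta)$$
is a polynomial in $x\cdot\eta$ and $x\cdot\eta'$ alone. Subtracting a multiple of $\Phi$ from $f$ changes neither $R_\Lambda$ nor the bad, pure and mixed points. Let $\varphi$ be the number of flat special lines.

**Step 1. We have $\varphi\ge4$ if $a\ge3$. If $a=2$, then $\varphi\ge3$, and $\varphi\ge5$ when $q=3$.**

Consider a secant $\Lambda=\langle e_1,e_2\rangle$ and a point $\eta\in\Lambda$. At $x=(\tau\eta_2,-\tau\eta_1,x_3)$ we have $R_\Lambda=\tau f(x,\eta)$. If $\eta$ is bad or pure, this is independent of $x_3$. If $\Lambda$ is not flat, some positive power of $x_3$ has a nonzero coefficient in $R_\Lambda$, and that coefficient is a binary form of degree at most $a$. So a non-flat secant has at most $a$ points that are bad or pure, and at least $q+1-a$ mixed points.

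By (9), each bad point therefore lies on fewer than $(s-1)q/(a-1)$ non-flat secants. As $s+1\le q$, the number of non-flat special lines is at most
$$\frac{q+1+s}{s+1}\cdot\frac{(s-1)q}{a-1}\le\frac{(q+s-3)q}{a-1}.$$

If $s<a$, each of them has at most $a-s-1$ pure points. Subtracting from (10), the number of pure points on flat special lines exceeds
$$\frac{q}{a-1}\bigl(q+2a-4+(s-1)^2\bigr)-s>3q-s.$$
A special line has at most $q-s$ pure points, so $\varphi\ge4$.

If $s=a$, every special line is flat, and (10) gives $\varphi(q-a)>a(q-1)$. The claim follows.

**Step 2. The number $a$ is a power of the characteristic $p$, and we may take each $A_i$ in the span of $x_1^a,x_2^a,x_3^a$.**

Take two flat special lines to be $\langle e_1,e_3\rangle$ and $\langle e_2,e_3\rangle$. Flatness makes $A_3(x_1,x_2,0)$ independent of both variables, so $x_3\mid A_3$. In particular, *two flat special lines meet in a bad point*. Subtract a multiple of $\Phi$ to get $A_3=0$. Then $A_1=A_1(x_1,x_3)$ and $A_2=A_2(x_2,x_3)$.

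*Case (i): three flat special lines are concurrent.* Take the third to be $\langle e_1-e_2,e_3\rangle$. Then $A_1(x_1,1)-A_2(x_2,1)$ is a polynomial in $x_1-x_2$. It follows that $A_i(x,1)=E(x)+c_i$ for $i=1,2$, where $E$ is an additive polynomial.

Suppose $E$ has a term $x^h$ with $1<h<a$. For $\eta=(\sigma,-1,c)$, the restriction of $f(x,\eta)$ to $x\cdot\eta=0$, $x_3=1$ is
$$\sigma E(x_1)-E(\sigma x_1)+\text{constant}.$$
If $\eta$ is pure, this is either constant or of the form $\gamma(x_1-\xi)^a$. In the second case its degree $a$ is a power of $p$. In both cases it has no term $x_1^h$, so $\sigma^h=\sigma$. The pure points thus lie on at most $h+1\le a$ lines through the bad point $e_3$, one of which is the special line $\langle e_1,e_3\rangle$. This gives $M\le aq-s$, contradicting (10).

Hence $E=\alpha x^a+\gamma x$. If $\alpha=0$, the line $\langle e_1,e_3\rangle$ has at most two bad points or is entirely bad, which is impossible for a special line. So $\alpha\ne0$ and $a$ is a power of $p$. Subtracting $\gamma x_3^{a-1}\Phi$ from $f$ proves the claim.

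*Case (ii): no three are concurrent.* Take the third to be $\langle e_1,e_2\rangle$. Since $x_1A_2-x_2A_1$ does not involve $x_3$, we get $A_i=\alpha_ix_i^a+\gamma x_ix_3^{a-1}$ for $i=1,2$. After subtracting $\gamma x_3^{a-1}\Phi$, we have $A_i=\alpha_ix_i^a$ for $i=1,2,3$, with the $\alpha_i$ not all zero.

If $a\ge3$, rescale so that a fourth flat line is $\eta_1+\eta_2+\eta_3=0$. Then $\sum\alpha_ix_i^a(x_{i+1}-x_{i+2})$, with indices modulo $3$, is invariant under $x\mapsto x+\tau(1,1,1)$. The coefficient of $\tau^{a-h}$ shows that $p\mid\binom ah$ for $2\le h\le a-1$, and by symmetry also for $h=1$. So $a$ is a power of $p$.

Suppose $a=2$ and $p$ is odd. The squares of three pairwise independent binary linear forms are linearly independent, so all bad points lie on the coordinate triangle. Each side has at most three bad points, including two vertices. Thus $q+3\le6$, so $q=3$ and $\varphi\ge5$. But then a side meets the other flat special lines in at least four bad points, a contradiction.

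**Step 3. We have $q=a^2$.**

By Step 2, $f(x,\eta)=(x\cdot\theta(\eta))^a$, where $\theta\ne0$ is a semilinear map of $K^3$ for the nontrivial automorphism $c\mapsto c^{1/a}$. A point $\eta$ is bad exactly when $\theta(\eta)\in K\eta$.

There are at least $q+3$ bad points, so they do not lie in the union of a line and a point. Each lies in the kernel or the image of $\theta$, so $\theta$ is invertible. The bad points also include four in general position. They therefore form the subplane over the fixed field $\mathbb F_{q_0}\subsetneq\mathbb F_q$ of the automorphism. The inequality $q_0^2+q_0+1\ge q+3$ forces $q=q_0^2$, and hence $a=q_0$.

This completes the proof of Theorem 1. ∎

## 7. Equality in Theorem 2

Let $X$ be Hermitian and suppose $W=W_0-\Delta$. Call a generator *admissible* if it is dead and, when $e=1$, transversal. One exists by §2.2 and §3.1.

For any admissible $G$, equality holds in (7) if $e=0$. It holds in (3) if $e=1$, since then $\Delta=Q(q+d-1)$. Together with (6) or (2), this gives the following.

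- If $e=0$, then $k=1$, and exactly $\pi_{m-2}$ fibres have $w=0$. We set these aside.
- One fibre, say over $e_1$, has $\mu=d$ and exactly $d\delta$ dead points.
- Every other fibre has $\mu=1$, exactly $\delta$ dead points, and equality in (1).

**Every admissible $G$ lies in a hyperplane component of $V(F)$.** Write $F=\sum x^\alpha c_\alpha(y,z)$. Some $c_\alpha$ is a nonzero linear form $\lambda$. Let $Z\subset\mathbb P^{m+e-1}(K)$ be the common zero set of the $c_\alpha$. It lies in the hyperplane $\lambda=0$.

If $q+1$ collinear points of $Y$ are dead, then every $g_\alpha$ vanishes on their line, because $d\le q$. When this line contains $\infty$, it gives a point of $Z$ over $\eta$. For $e=0$ we obtain $\pi_{m-2}$ points of $Z$, which is the whole hyperplane $\lambda=0$. For $e=1$ we obtain $\pi_{m-1}-1$ points, which is all but one. By Serre's bound, $\lambda$ divides every $c_\alpha$. So $\lambda\mid F$.

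**$F$ is a product of linear forms.** The $d\delta$ dead generators $G_R$ over $e_1$ are admissible. For $e=1$ this holds because $g$ has $d(q+1)$ distinct zeros on $Y$, so all are simple. Each therefore lies in a hyperplane component of $V(F)$.

Such a component contains the $x'$-space but not $\{y'=0\}$. It therefore induces a hyperplane of $\mathbb P^{e+1}$, which contains at most $\delta$ points of $Y$. Hence $F=\lambda_1\cdots\lambda_d$, and the factors cut $Y$ in disjoint sets of $\delta$ points. Up to order and scalars,
$$\lambda_1=\lambda(y,z),\qquad\lambda_i=x_1+\lambda_i'(y,z)\quad(i\ge2).$$

**The factors lie in a pencil.** Take $v=(y,z)$ with $y'\ne0$ and $\lambda(v)\ne0$. On a generator other than $G$ inside $\langle G,v\rangle$, the form $F$ is nonzero at $(Q-\kappa)Q^{m-2}$ points, where $\kappa$ is the number of distinct values $\lambda_i'(v)$. Equality in (1) forces $\kappa=d-1$.

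So for distinct $i,i'\ge2$, the hyperplane $\lambda_i'=\lambda_{i'}'$ lies in $\{\lambda=0\}\cup\{y'=0\}$, and hence equals one of these two subspaces. It is not the second, since $\lambda_i$ and $\lambda_{i'}$ cut $Y$ differently. Thus $\lambda_i-\lambda_{i'}\in K\lambda_1$.

**The type of the pencil.** The poles of the $d$ hyperplanes lie in $\{y'=0\}$. Projection to $\mathbb P^{e+1}$ preserves the Hermitian form and sends them to the poles of the induced hyperplanes. For $e=0$ these are distinct points of $Y$, so the hyperplanes are tangent. For $e=1$ they are poles of secant lines through a point off $Y$, so the hyperplanes are non-tangent. In both cases the poles span a non-degenerate line, so the axis is non-degenerate.

Conversely, by inclusion–exclusion all configurations described in Theorem 2 contain the same number of points of $X$. Since one attains the minimum, they all do. ∎
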